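\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\Dini}{\operatorname{Dini}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\title[Multi-parameter representation under the Dini condition]{Representation of multi-parameter singular integrals under the Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We represent singular integrals in any number of parameters as absolutely convergent averages of dyadic operators, with no kernel regularity beyond the Dini condition. The representation holds as soon as the operator is $L^2$ bounded, even if its partial adjoints are not. The product $T1$ theorem and estimates for all product $A_p$ weights follow. The Dini condition is shown to be optimal.
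\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an $L^2$ bounded $d$-parameter singular integral on $\R^n=\R^{n_1}\times\dots\times\R^{n_d}$, and suppose that the modulus of continuity $\omega(t_1,\dots,t_d)$ of its kernels satisfies the Dini condition. We prove that
\[
\la Tf,g\ra=\E\la \Pi_Tf,g\ra+C\,\E\sum_{\emptyset\ne A\subset\{1,\dots,d\}}\ \sum_{m\in\N^A}\omega(2^{-a(m)})\la S^{A,m}f,g\ra .
\]
The expectation is over random dyadic grids, $\Pi_T$ is the sum of the full paraproducts of $T$, and $S^{A,m}$ is a dyadic shift whose complexity in the parameter $i\in A$ is about $a(m_i)\approx 2^{m_i}$. The series converges absolutely in the operator norm of $L^p(w)$ for all $1<p<\infty$ and all product $A_p$ weights $w$. Precise statements are at the end of Section 2.

The first representation of general Calder\'on--Zygmund operators by dyadic shifts is due to Hyt\"onen \cite{Hy}. Martikainen \cite{Ma} proved the bi-parameter theorem, and Ou \cite{Ou} extended it to more parameters. These results contain versions of the product $T1$ theorem of Journ\'e \cite{Jo}; see also \cite{PV,Gr}. The theorem of \cite{Ma} assumes that the kernels are H\"older continuous, and that $T1$, $T^*1$, $T_1(1)$ and $T_1^*(1)$ are in the product BMO, where $T_1$ is a partial adjoint. We replace the first hypothesis by the optimal one and the second by the necessary one.

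Regarding regularity, for a long time the weakest modulus allowed in the $T1$ theorem of David and Journ\'e \cite{DJ} was given by
\begin{equation}\label{half}
\int_0^1\omega(t)\Big(1+\log\frac1t\Big)^{1/2}\frac{dt}t<\infty ;
\end{equation}
see Figiel \cite{Fi}, Deng, Yan and Yang \cite{DYY}, and Grau de la Herr\'an and Hyt\"onen \cite{GH}. Airta, Martikainen and Vuorinen \cite{AMV} proved the bi-parameter representation and the weighted estimates under \eqref{half} in each parameter, keeping the four BMO conditions. To our knowledge this is the best earlier result in product spaces. Very recently Li \cite{Li} removed the logarithm from the one-parameter $T1$ theorem. He writes $T$ as an $L^2$ bounded error plus an operator with a smooth kernel, and passes the $T1$ conditions to the latter by the $L^\infty\to\BMO$ estimate for Dini kernels. Weighted bounds are then available from sparse domination. In product spaces we know of no earlier endpoint estimate at this regularity, and sparse domination fails already for the strong maximal function \cite{BCOR}.

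Regarding the BMO conditions, Journ\'e \cite{Jo} showed that $T$ may be bounded while $T_1$ is not, so the conditions on $T_1$ are not necessary. Martikainen and Orponen \cite{MO} traced the difficulty to the mixed paraproducts. They showed that characterizing the boundedness of these by their coefficients is at least as hard as doing so for arbitrary matrices on $\ell^2$. We therefore do not estimate the full paraproducts one at a time. We show that $T-\Pi_T$ is bounded in every single grid, so that $\Pi_T$ inherits the $L^2$ bound of $T$. A localization argument modelled on the work of R.~Fefferman \cite{Fe1,Fe2}, who obtained the weighted estimates for H\"older kernels, then gives weighted bounds for $\Pi_T$.

Two ideas in the proof are dyadic versions of those in \cite{Li}: the complexities between $2^{m-1}$ and $2^m$ are handled as one block, and each block is corrected by its own paraproducts. A similar lacunary grouping was used for rough kernels in \cite{HRT}. The underlying expansion is that of Figiel \cite{Fi} and of Beylkin, Coifman and Rokhlin \cite{BCR}; Auscher and Yang \cite{AY} used it to compare a one-parameter operator with a dyadic one in a fixed grid. Our notion of goodness is a simple case of that in \cite{GH}. We apply the decomposition to the function $g(x)f(y)$, one pair of variables $(x_i,y_i)$ at a time, and this lets us treat all mixed cases together.

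Optimality refers to moduli of continuity. We do not treat integral conditions of H\"ormander type, and we do not seek the sharp dependence on the weight.

\section{Definitions, strategy and the main result}

Put $[d]=\{1,\dots,d\}$ and $\N=\{0,1,\dots\}$. For $A\subset[d]$ we write $A^c=[d]\setminus A$, $\R^A=\prod_{i\in A}\R^{n_i}$ and $x_A=(x_i)_{i\in A}$. A multi-index $k\in\N^A$ is extended to $[d]$ by zeros, $|k|=\sum k_i$, and $2^{-k}=(2^{-k_1},\dots,2^{-k_d})$. Cubes are half-open, a rectangle is a product of one cube for each parameter, and distances are measured in $\ell^\infty$. A step function is a finite linear combination of indicators of bounded half-open boxes. We write $\la f,g\ra=\int fg$, and $\la f\ra_R$ is the average of $f$ over $R$. Unless stated otherwise, implicit constants depend only on the dimensions and, in weighted estimates, on the exponent and the characteristic of the weight.

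\subsection*{Structural assumptions}
The operator $T$ is given as a bilinear form $\la Tf,g\ra$ on step functions. Equivalently, it is a linear functional $T[\Phi]$ on step functions of $(x,y)$, with $T[g\otimes f]=\la Tf,g\ra$ for $(g\otimes f)(x,y)=g(x)f(y)$. If $\Phi=\prod_i\Phi_i(x_i,y_i)$, we write $T[\Phi_1,\dots,\Phi_d]$. For $G\subset[d]$, the partial adjoint $T_G$ is obtained by exchanging $x_i$ and $y_i$ for $i\in G$.

It is convenient to state the kernel estimates in integrated form. Lemma \ref{kernels} derives this form from the usual pointwise one. A \emph{square} in the parameter $i$ is a set $Q=I\times J$, where $I,J\subset\R^{n_i}$ are cubes with the same side length $\ell(Q)$.
\begin{itemize}
\item A \emph{test of order $0$} is a function $|I|^{-1}1_{I\times J}$, where $I\times J$ is a square and either $I=J$ or $I\cap J=\emptyset$.
\item A \emph{test of order $k\ge1$} is a step function $\Phi$, vanishing outside a square $I\times J$ with $\dist(I,J)\ge2^k\ell(I)$, such that $\iint\Phi=0$ and $\|\Phi\|_1\le\dist(I,J)^{n_i}$.
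\end{itemize}
Let $\omega\colon(0,1]^d\to(0,\infty)$ be nondecreasing in each variable. The \emph{Dini condition} is
\[
\|\omega\|_{\Dini}:=\sum_{k\in\N^d}\omega(2^{-k})<\infty .
\]
For $\omega(t)=\prod_i\omega_i(t_i)$ it says that $\int_0^1\omega_i(t)\,dt/t<\infty$ for each $i$. We assume that
\begin{equation}\label{A1}
|T[\Phi_1,\dots,\Phi_d]|\le\omega(2^{-k})
\end{equation}
whenever each $\Phi_i$ is a test of order $k_i$. This includes the weak boundedness property.

\subsection*{Haar functions and product BMO}
A grid $\D$ consists of the rectangles formed from dyadic grids $\D_i$ in $\R^{n_i}$, and $\D_A$ is the corresponding collection in $\R^A$. For $R\in\D_A$, $h_R$ is a tensor product of $L^2$ normalized Haar functions of mean zero on the cubes $R_i$. Sums over $R$ include the sum over the finitely many choices of $h_R$. We put $\Delta_Rf=\la f,h_R\ra h_R$, with the pairing taken in the variables $x_A$. A \emph{Haar polynomial} is a finite linear combination of the $h_R$, $R\in\D$.

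Let $f_N$ be the part of the Haar expansion of $f$ in which all side lengths lie in $[2^{-N},2^N]$. As usual, we assume that Haar expansions may be inserted in $T$: in every grid, $\la Tf_N,g_N\ra\to\la Tf,g\ra$ for step functions $f,g$. This is automatic if $T$ is bounded. It is used only to pass from a bound for Haar polynomials to a bound for all step functions.

For a sequence $b=(b_R)_{R\in\D_B}$ let
\[
\|b\|_{\BMO(\D_B)}=\sup_{0<|\Omega|<\infty}\Big(\frac1{|\Omega|}\sum_{R\subset\Omega}|b_R|^2\Big)^{1/2},
\]
where $\Omega\subset\R^B$ is measurable. If $B=\emptyset$, then $b$ is a number and the norm is $|b|$. We use the $H^1$--BMO inequality
\begin{equation}\label{dual}
\sum_R|b_R||c_R|\lesssim\|b\|_{\BMO(\D_B)}\Big\|\Big(\sum_R|c_R|^2\frac{1_R}{|R|}\Big)^{1/2}\Big\|_1 ;
\end{equation}
see \cite{CF}, or \cite{MO} for a short proof that works in any number of parameters.

\subsection*{Cancellation assumptions}
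For $I\in\D_i$ write
\begin{equation}\label{one}
h_I\otimes1=\sum_{J\in\D_i:\ \ell(J)=\ell(I)}h_I\otimes1_J .
\end{equation}
For $k\ge1$ there are $\lesssim2^{kn_i}$ cubes $J$ with $2^k\le\dist(I,J)/\ell(I)<2^{k+1}$, and each gives $2^{-kn_i}|I|^{1/2}$ times a test of order $k$. The finitely many other terms, like all dyadic step functions, are finite combinations of tests of order $0$. By \eqref{A1} and the Dini condition, we may thus put $h_I\otimes1$ or $1\otimes h_I$ in any slots of $T$, with tests or dyadic step functions in the others, and the resulting series converges absolutely.

For $G\subset B\subset[d]$ and $R\in\D_B$, let $H_R^G$ have the entry $1\otimes h_{R_i}$ in the slots $i\in G$ and $h_{R_i}\otimes1$ in the slots $i\in B\setminus G$. For $B=[d]$ this defines the sequences
\[
T_G1=\big(T[H_R^G]\big)_{R\in\D}.
\]
We assume nothing about them. For $B\subsetneq[d]$ we assume that
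\begin{equation}\label{A2}
\big\|\big(T[(\Phi_i)_{i\in B^c},H_R^G]\big)_{R\in\D_B}\big\|_{\BMO(\D_B)}\le\omega(2^{-k})
\end{equation}
for all grids, all $G\subset B$ and all tests $\Phi_i$ of orders $k_i$, $i\in B^c$. The case $B=\emptyset$ is \eqref{A1}. These are mixed conditions in the spirit of \cite{PV,Ma,Ou}.

We call $T$ a \emph{Dini singular integral} if it satisfies all the above assumptions. Its partial adjoints then satisfy them too.

\subsection*{Bi-parameter kernels}
Let $d=2$. We recall the hypotheses of \cite{Ma}, with $t^\delta$ replaced by Dini moduli $\omega_i(t)$. Let $\delta_i$ denote either the identity, in which case $t_i=1$, or the difference caused by moving one of $x_i,y_i$ by at most $t_i|x_i-y_i|$, where $t_i\le1/2$. Call $(1_V,1_V)$, $(1_V,u)$ and $(u,1_V)$ the \emph{diagonal pairs} on a cube $V$, where $u$ is a step function with $|u|\le1_V$ and $\int u=0$. The hypotheses concern $\la T(f_1\otimes f_2),g_1\otimes g_2\ra$. As in \cite{Ma}, disjoint supports may share boundary points.
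\begin{enumerate}
\item[(a)] If $f_i$ and $g_i$ have disjoint supports for $i=1,2$, the pairing is given by a kernel $\mathcal K$ with
\[
|\delta_1\delta_2\mathcal K(x,y)|\le C\frac{\omega_1(t_1)}{|x_1-y_1|^{n_1}}\frac{\omega_2(t_2)}{|x_2-y_2|^{n_2}} .
\]
\item[(b)] If $f_1$ and $g_1$ have disjoint supports and $(f_2,g_2)$ is a diagonal pair on $V$, the pairing is given by a kernel $\mathcal K_{f_2,g_2}$ with $|\delta_1\mathcal K_{f_2,g_2}(x_1,y_1)|\le C|V|\omega_1(t_1)|x_1-y_1|^{-n_1}$.
\item[(c)] If $f_1=g_1=1_I$ and $(f_2,g_2)$ is a diagonal pair on $V$, the pairing is at most $C|I||V|$ in absolute value.
\end{enumerate}
Conditions (b) and (c) are also assumed with the parameters exchanged. Note that (c) holds for every $L^2$ bounded operator.

\begin{lem}\label{kernels}
Conditions \textup{(a)--(c)} imply \eqref{A1} and \eqref{A2} with $\omega(t)=C'\omega_1(t_1)\omega_2(t_2)$.
\end{lem}

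\begin{proof}
Constants here may depend on $C$, $\omega_1$ and $\omega_2$. Let $\Phi$ be a test of order $k$ on $I\times J$ in the first parameter, and consider the form $T'=T[\Phi,\cdot\,]$ on $\R^{n_2}$. We claim that $T'$ has a kernel $\mathcal K'$ such that
\[
|\delta_2\mathcal K'(x_2,y_2)|\lesssim\frac{\omega_1(2^{-k})\omega_2(t_2)}{|x_2-y_2|^{n_2}},\qquad|\la T'f_2,g_2\ra|\lesssim\omega_1(2^{-k})|V|
\]
for all diagonal pairs on $V$. If $k\ge1$, subtract from the kernels in (a) and (b) their values at the centre of $I\times J$, which is reached by two moves with $t_1=2^{-k}$. If $k=0$ and $I\cap J=\emptyset$, use (a), (b) and $\iint_{I\times J}|x_1-y_1|^{-n_1}\lesssim|I|$. If $I=J$, use (c) and the symmetric form of (b).

The same three cases in the second parameter now give \eqref{A1}. Splitting $1=1_V+1_{3V\setminus V}+1_{(3V)^c}$, and using the Dini condition for the last term, we get
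\[
|\la T'1,u\ra|+|\la T'u,1\ra|\lesssim\omega_1(2^{-k})|V|
\]
for all $u$ as above. By duality and the John--Nirenberg inequality this is \eqref{A2} for $B=\{2\}$. The case $B=\{1\}$ is symmetric.
\end{proof}

\subsection*{Paraproducts and shifts}
For $G\subset B$, $G'=B\setminus G$ and $b=(b_R)_{R\in\D_B}$, define on $\R^B$
\[
\la\Pi_b^Gf,g\ra=\sum_{R\in\D_B}b_R\Big\la f,h_{R_G}\otimes\frac{1_{R_{G'}}}{|R_{G'}|}\Big\ra\Big\la g,\frac{1_{R_G}}{|R_G|}\otimes h_{R_{G'}}\Big\ra .
\]
The sum is finite for Haar polynomials. The \emph{full paraproduct part} of $T$ is
\[
\Pi_T=\Pi_T^{\D}=\sum_{G\subset[d]}\Pi^G_{T_G1}.
\]

Let $K\subset\R^A$ be a rectangle. An \emph{averaged paraproduct on $K$} is an operator $U$ on $\R^n$ of the form
\begin{equation}\label{U}
\la Uf,g\ra=\frac1{|K_E|}\int_{K_E}\int_{K_E}\big\la\Pi^G_{b(x_E,y_E)}f(y_E,\cdot),g(x_E,\cdot)\big\ra\,dx_E\,dy_E ,
\end{equation}
where $E\subset A$, $G\subset E^c$, and $b$ is a step function with values in the unit ball of $\BMO(\D_{E^c})$. For $E=[d]$ this is an integral operator with kernel bounded by $1_{K\times K}/|K|$. For $E=\emptyset$ it is a paraproduct.

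For $K\in\D_A$ and positive integers $k=(k_i)_{i\in A}$, let $P_K^k$ be the sum of the $\Delta_R$ over $R\in\D_A$ with $R\subset K$ and $\ell(R_i)>2^{-k_i}\ell(K_i)$ for $i\in A$. A \emph{shift of complexity $k$ in the parameters $A$} is an operator
\[
S=\sum_{K\in\D_A}P_K^kU_KP_K^k ,
\]
where each $U_K$ is a convex combination of averaged paraproducts on $K$. Like the modified shifts of \cite{GH,AMV}, it involves many generations below $K$ at once, whereas a shift of \cite{Ma} involves one generation on each side.

\subsection*{Weights}
The classes $A_p$ and the maximal function $M$ are defined with rectangles. Let $M_A$ be the maximal function in the variables $x_A$, and put $\mathcal S_Af=(\sum_{R\in\D_A}|\Delta_Rf|^2)^{1/2}$ and $\mathcal S=\mathcal S_{[d]}$. We use the following standard facts, for $1<p<\infty$ and $w\in A_p$.

The operator $M_A$ is bounded on $L^p(w)$ and on $L^p(w;\ell^2)$, and $\|\mathcal S_Af\|_{L^p(w)}\sim\|f\|_{L^p(w)}$. We have $w\in A_{p/q}$ for some $q\in(1,2]$ with $q<p$, quantitatively. Finally, an inequality $\|F\|_{L^{p_0}(v)}\lesssim\|f\|_{L^{p_0}(v)}$ for one $p_0\in[1,\infty)$ and all $v\in A_{p_0}$ implies the same inequality in $L^p(w)$. For this extrapolation theorem see \cite[Chapter 3]{CMP}.

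\subsection*{Random dyadic grids}
Let $\sigma_i^j\in\{0,1\}^{n_i}$, $i\in[d]$, $j\in\Z$, be independent and uniformly distributed. The random grid $\D_i$ consists of the cubes $L^0+\sum_{2^{-j}<\ell(L^0)}2^{-j}\sigma_i^j$, where $L^0$ is a standard dyadic cube. We write $\E$ for the expectation.

Call $L\in\D_i$ \emph{good} if $3L$ is contained in the grandparent $L^{(2)}$ of $L$. For fixed $L^0$ this has probability $2^{-n_i}$, and it depends only on the two $\sigma_i^j$ with $2^{-j}\in\{\ell(L),2\ell(L)\}$. Hence it is independent of the position of $L$, of the cubes of $\D_i$ with side length at most $\ell(L)$, and of the grids in the other parameters. A rectangle is good if all its cubes are.

\subsection*{Strategy and formulation of the main theorem}
Put $a(0)=0$ and $a(m)=2^{m-1}$ for $m\ge1$, and apply $a$ to multi-indices entry by entry. For $m\ge1$ there are at least $2^m/4$ integers in $(a(m-1),a(m)]$. Since $\omega$ is monotone,
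\begin{equation}\label{condense}
\sum_{m\in\N^d}2^{|m|}\omega(2^{-a(m)})\le4^d\|\omega\|_{\Dini}.
\end{equation}
We shall cut $T-\Pi_T$ into blocks whose kernels have relative size $\omega(2^{-a(m)})$ and which involve about $2^{m_i}$ generations in the parameter $i$. Summing the blocks with a given $m$ costs a factor $2^{|m|}$, which \eqref{condense} allows.

\begin{thm}\label{main}
Let $T$ be a $d$-parameter Dini singular integral, $d\ge1$.
\begin{enumerate}
\item In every grid $\D$ and for all Haar polynomials $f,g$,
\[
|\la Tf,g\ra-\la\Pi_T^{\D}f,g\ra|\lesssim\|\omega\|_{\Dini}\|f\|_2\|g\|_2 .
\]
Thus $T$ is $L^2$ bounded if and only if $\Pi_T^{\D}$ is $L^2$ bounded in one grid, or equivalently, uniformly in all grids.
\item If $T$ is $L^2$ bounded, there are shifts $S^{A,m}_{\D}$ of complexity $(2^{m_i}+3)_{i\in A}$ and a dimensional constant $C$ such that, for $f,g\in L^2$,
\[
\la Tf,g\ra=\E\la\Pi_T^{\D}f,g\ra+C\,\E\sum_{\emptyset\ne A\subset[d]}\sum_{m\in\N^A}\omega(2^{-a(m)})\la S^{A,m}_{\D}f,g\ra .
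\]
\item In that case, for $1<p<\infty$ and $w\in A_p$, the operator norms on $L^p(w)$ satisfy $\|S^{A,m}_{\D}\|\lesssim2^{|m|}$ and
\[
\|\Pi_T^{\D}\|+\|T\|\lesssim\|T\|_{L^2\to L^2}+\|\omega\|_{\Dini}.
\]
\end{enumerate}
\end{thm}

By Lemma \ref{kernels}, parts (2) and (3) apply to every $L^2$ bounded bi-parameter operator whose kernels satisfy (a) and (b) with Dini moduli. The BMO conditions of \cite{Ma} are one way to check the boundedness.

\begin{cor}\label{T1}
For a Dini singular integral $T$ the following are equivalent:
\begin{enumerate}
\item[(i)] in some grid, $T_G1\in\BMO(\D)$ for all $G\subset[d]$;
\item[(ii)] the same holds uniformly in all grids;
\item[(iii)] all $T_G$ are bounded on $L^2$;
\item[(iv)] all $T_G$ are bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p$.
\end{enumerate}
The boundedness of $T$ alone implies that $T1,T^*1\in\BMO(\D)$, uniformly in $\D$.
\end{cor}

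The next result shows that these statements fail for every modulus of continuity outside the Dini class.

\begin{thm}\label{sharp}
Let $\omega$ be nondecreasing and subadditive in each variable, with $\|\omega\|_{\Dini}=\infty$. There are convolution operators $T_N$ with kernels in $C_c^\infty$ that satisfy \eqref{A1} and \eqref{A2} with a fixed multiple of $\omega$, and have $(T_N)_G1=0$ for all $G$, but $\|T_N\|_{L^2\to L^2}\to\infty$.
\end{thm}

Section 3 bounds the shifts and Section 4 constructs the blocks. The full paraproducts are treated in Section 5. Theorem \ref{main} and Corollary \ref{T1} are proved in Section 6, and Theorem \ref{sharp} in Section 7.

\section{Shifts}

The following estimate uses the method of \cite{HPW} for paraproducts.

\begin{lem}\label{Ubound}
Every averaged paraproduct satisfies $\|U\|_{L^2(w)\to L^2(w)}\lesssim1$ for $w\in A_2$.
\end{lem}

\begin{proof}
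Let $U$ be as in \eqref{U}, put $G'=E^c\setminus G$, and define
\[
Xf=\Big(\sum_{R\in\D_G}(M_{G'}\Delta_Rf)^2\Big)^{1/2},\qquad Yg=\Big(\sum_{R\in\D_{G'}}(M_G\Delta_Rg)^2\Big)^{1/2}.
\]
These operators act in the variables $x_{E^c}$. They are bounded on $L^2(w)$ and $L^2(w^{-1})$ by the maximal and square function estimates.

Fix $x_E,y_E$, and let $c_R$ be the product of the two pairings that multiplies $b_R$ in the paraproduct in \eqref{U}. Bounding the averages by maximal functions gives
\[
\Big(\sum_R|c_R|^2\frac{1_R}{|R|}\Big)^{1/2}\le Xf(y_E,\cdot)\,Yg(x_E,\cdot).
\]
Apply \eqref{dual}, average in $y_E$ and integrate in $x_E$. We obtain
\[
|\la Uf,g\ra|\lesssim\int M_E(Xf)\,Yg\lesssim\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}.\qedhere
\]
\end{proof}

\begin{prop}\label{Sbound}
A shift $S$ of complexity $k$ satisfies $\|S\|_{L^p(w)\to L^p(w)}\lesssim\prod_{i\in A}k_i$ for $1<p<\infty$ and $w\in A_p$.
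\end{prop}

\begin{proof}
By extrapolation we may take $p=2$. Each $\Delta_R$ occurs in exactly $\prod k_i$ of the projections $P_K^k$. Hence
\[
\sum_K\|P_K^kf\|_{L^2(w)}^2\sim\sum_K\|\mathcal S_AP_K^kf\|_{L^2(w)}^2=\prod_{i\in A}k_i\cdot\|\mathcal S_Af\|_{L^2(w)}^2\sim\prod_{i\in A}k_i\cdot\|f\|_{L^2(w)}^2 ,
\]
and the same holds for $g$ and $w^{-1}$. By Lemma \ref{Ubound},
\[
|\la Sf,g\ra|\lesssim\sum_K\|P_K^kf\|_{L^2(w)}\|P_K^kg\|_{L^2(w^{-1})},
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The symbols of our averaged paraproducts will be bounded in some variables and in BMO in the others. This is enough.

\begin{lem}\label{slice}
Let $F,B\subset[d]$ be disjoint, and let $\beta$ be a step function on $\R^F$ with values in the unit ball of $\BMO(\D_B)$. Then $b_{I\times R}=\la\beta_R,h_I\ra$, $I\in\D_F$, $R\in\D_B$, satisfies $\|b\|_{\BMO(\D_{F\cup B})}\le1$.
\end{lem}

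\begin{proof}
Given $\Omega$, let $\Omega^R$ be the union of the $I$ with $I\times R\subset\Omega$, and let $\Omega_u$ be the section of $\Omega$ at $u\in\R^F$. If $u\in\Omega^R$, then $R\subset\Omega_u$. By Bessel's inequality,
\[
\sum_{I\times R\subset\Omega}|b_{I\times R}|^2\le\sum_R\int_{\Omega^R}|\beta_R|^2\le\int\sum_{R\subset\Omega_u}|\beta_R(u)|^2\,du\le\int|\Omega_u|\,du=|\Omega|.\qedhere
\]
\end{proof}

\section{Blocks}

The grid is fixed throughout this section.

\subsection*{One pair of variables}
We first work in a single factor $\R^\nu$, $\nu=n_i$, and omit the index $i$. The squares $Q=I\times J$ with $I,J\in\D$ form a dyadic grid in $\R^{2\nu}$. Let $\Delta_Q$ be its martingale differences; in this subsection $\Delta_I$ also denotes the whole martingale difference on $I$. Define linear maps by
\[
\pi(g\otimes f)=\sum_I\la f\ra_I\,\Delta_Ig\otimes1,\qquad\pi'(g\otimes f)=\sum_I\la g\ra_I\,1\otimes\Delta_If ,
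\]
and put $\Gamma=\operatorname{Id}-\pi-\pi'$. The function $\Delta_Q(h_I\otimes1)$ equals $h_I\otimes1_J$ if $Q=I\times J$, and is zero if the first cube of $Q$ is not $I$. Therefore
\begin{equation}\label{gamma}
\begin{split}
\Delta_{I\times J}\Gamma(g\otimes f)=\Delta_Ig\otimes\Delta_Jf&+(\la f\ra_J-\la f\ra_I)\,\Delta_Ig\otimes1_J\\
&+(\la g\ra_I-\la g\ra_J)\,1_I\otimes\Delta_Jf .
\end{split}
\end{equation}
This makes sense for all locally integrable $f$ and $g$, and is unchanged when constants are added to them. If $f,g$ are Haar polynomials and $\Phi=g\otimes f$, then $\Gamma\Phi=\sum_Q\Delta_Q\Gamma\Phi$. This series is a finite sum plus finitely many series like \eqref{one}.

We now sort the squares. For $L\in\D$, let $\mathcal W_0(L)$ consist of the dyadic squares $I\times J\subset L\times3L$ of side length $\ell(L)/2$. For $m\ge1$, let $\mathcal W_m(L)$ consist of those among them with $\dist(I,J)>0$, and hence $\dist(I,J)\ge\ell(I)$. Put
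\[
D_L^m=\sum_{W\in\mathcal W_m(L)}\ \sum_{s=a(m)}^{2^m-1}\ \sum_{\substack{Q\subset W\\ \ell(Q)=2^{-s}\ell(W)}}\Delta_Q .
\]

Every square $Q=I\times J$ occurs for exactly one pair $(m,L)$. Indeed, if the parents of $I$ and $J$ are at distance zero, then $m=0$ and $L$ is the parent of $I$. Otherwise $Q$ lies strictly inside its largest ancestor $W$ whose two cubes are at positive distance. This ancestor exists because the distance of two dyadic cubes of equal size is a multiple of their side length. It determines $L$, and the depth $s\ge1$ of $Q$ in $W$ determines $m$. Thus, for Haar polynomials,
\begin{equation}\label{split}
\Phi=(\pi+\pi')\Phi+\sum_{m\ge0}\sum_{L\in\D}D_L^m\Gamma\Phi .
\end{equation}

The sum over $s$ telescopes, so that
\begin{equation}\label{psi}
D_L^m\Psi=\int\Psi(z)\psi_z\,dz,\qquad\psi_z=\frac{1_{Q'}}{|Q'|}-\frac{1_Q}{|Q|}.
\end{equation}
Here $z\in Q'\subset Q\subset W\in\mathcal W_m(L)$, the squares $Q$ and $Q'$ have depths $a(m)$ and $2^m$ in $W$, and $\psi_z=0$ if $z$ is in no such $W$.

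\begin{lem}\label{test}
The function $|L|\psi_z$ is a sum of at most two tests of order $a(m)$, with coefficients $\lesssim1$.
\end{lem}

\begin{proof}
For $m=0$, both terms of $|L|\psi_z$ are bounded multiples of tests of order $0$. For $m\ge1$, $\psi_z$ vanishes outside $Q$, has integral zero, and satisfies $\|\psi_z\|_1\le2$. The cubes of $Q$ are at distance at least $\ell(W)=2^{a(m)}\ell(Q)=\ell(L)/2$. So $2^{-\nu-1}|L|\psi_z$ is a test of order $a(m)$.
\end{proof}

Let $f^{(t)}$ be obtained by averaging $f$ over the dyadic cubes of side length $t$, and put
\[
Z_L^mf=\big(f^{(t)}-\la f\ra_L\big)1_{3L},\qquad t=2^{-2^m-1}\ell(L).
\]
By \eqref{gamma},
\begin{equation}\label{local}
D_L^m\Gamma(g\otimes f)=D_L^m\Gamma(Z_L^mg\otimes Z_L^mf).
\end{equation}
If $L$ is good and $K=L^{(2)}$, then $P_K^kf=(f^{(t)}-\la f\ra_K)1_K$ for $k=2^m+3$. Hence
\begin{equation}\label{ZP}
Z_L^mP_K^k=Z_L^m .
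\end{equation}

\begin{lem}\label{Z}
We have $\sum_L\|Z_L^mf\|_2^2\lesssim2^m\|f\|_2^2$.
\end{lem}

\begin{proof}
Let $L'$ run over the $3^\nu$ dyadic cubes of side length $\ell(L)$ in $3L$. On $L'$,
\[
Z_L^mf=P_{L'}^{2^m+1}f+\la f\ra_{L'}-\la f\ra_L .
\]
By orthogonality, the first terms have total square norm $3^\nu(2^m+1)\|f\|_2^2$. For the rest consider the seminorms
\[
\rho_j(f)=\Big(\sum_{\ell(L)=2^j}\sum_{L'}|\la f\ra_{L'}-\la f\ra_L|^2|L|\Big)^{1/2},
\]
and write $f=\sum_l\phi_l$ with $\phi_l=\sum_{\ell(I)=2^l}\Delta_If$. Then $\rho_j(\phi_l)=0$ for $l\le j$. For $l>j$, the function $\phi_l$ is constant on the dyadic cubes of side length $2^{l-1}$. Only those $L$ and $L'$ that touch the boundary of such a cube contribute, and they fill a fraction $\lesssim2^{j-l}$ of it. Hence $\rho_j(\phi_l)\lesssim2^{(j-l)/2}\|\phi_l\|_2$. Young's inequality for sequences gives $\sum_j\rho_j(f)^2\lesssim\|f\|_2^2$.
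\end{proof}

\subsection*{All parameters}
For $\emptyset\ne A\subset[d]$, $B=A^c$, $m\in\N^A$ and $L\in\D_A$, define the \emph{block}
\[
\Lambda_L^m(f,g)=T\Big[\prod_{i\in A}D_{L_i}^{m_i}\Gamma_i\prod_{i\in B}(\pi_i+\pi_i')\,(g\otimes f)\Big],
\]
where the maps with index $i$ act in $(x_i,y_i)$. To begin with, $f$ and $g$ are finite sums of tensor products whose factors are in $L^2$ for $i\in A$ and are Haar polynomials for $i\in B$.

Let $f,g$ be Haar polynomials, and insert \eqref{split} in every slot of $T$. The rearrangement is justified by the absolute convergence noted after \eqref{one}. The term with $\pi_i+\pi_i'$ in every slot is $\la\Pi_Tf,g\ra$. Thus
\begin{equation}\label{expansion}
\la Tf,g\ra=\la\Pi_Tf,g\ra+\sum_{A\ne\emptyset}\sum_{m\in\N^A}\sum_{L\in\D_A}\Lambda_L^m(f,g).
\end{equation}

\begin{prop}\label{block}
Let $K\subset\R^A$ be a rectangle with $3L_i\subset K_i$ and $\ell(K_i)\le4\ell(L_i)$ for $i\in A$. Then
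\[
\Lambda_L^m(f,g)=C_0\,\omega(2^{-a(m)})\la U_Lf,g\ra ,
\]
where $C_0$ is dimensional and $U_L$ is a convex combination of averaged paraproducts on $K$.
\end{prop}

\begin{proof}
Expand the block by choosing one of $\operatorname{Id},-\pi_i,-\pi_i'$ for each $i\in A$, and one of $\pi_i,\pi_i'$ for each $i\in B$. There are at most $3^d$ terms, and we fix one. Let $E$ be the set of parameters with the choice $\operatorname{Id}$, let $G$ be the set with the choice $\pm\pi_i'$, and put $F=A\setminus E$.

For $z=(x_i,y_i)_{i\in A}$ and $R\in\D_B$ set
\[
\kappa_R(z)=T\big[(\psi_{z_i})_{i\in A},H_R^{G\cap B}\big].
\]
The sequence $\kappa(z)=(\kappa_R(z))_R$ is a step function of $z$ that vanishes unless $x_A,y_A\in K$. By Lemma \ref{test} and \eqref{A2},
\begin{equation}\label{kappa}
\|\kappa(z)\|_{\BMO(\D_B)}\lesssim\frac{\omega(2^{-a(m)})}{|K|}.
\end{equation}
By \eqref{psi}, for locally integrable $\Psi(z)$,
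\begin{equation}\label{pair}
T\Big[\prod_{i\in A}D_{L_i}^{m_i}\Psi,H_R^{G\cap B}\Big]=\int\kappa_R(z)\Psi(z)\,dz .
\end{equation}

In our term, the factors of $\Psi$ in the parameters $F$ are those of $H_I^{G\cap F}$, $I\in\D_F$. Each of them is a Haar function in one of the variables $x_i,y_i$ and is constant in the other. Integrate $\kappa$ over these constant variables, that is, over $y_i$ for $i\in F\setminus G$ and over $x_i$ for $i\in F\cap G$. Call the result $\beta(x_E,y_E,u)$, where $u\in\R^F$ collects the remaining variables of the parameters $F$, and put
\[
b_{I\times R}(x_E,y_E)=\int\beta_R(x_E,y_E,u)h_I(u)\,du .
\]
By \eqref{pair} and the definitions of $\pi_i$ and $\pi_i'$, our term equals
\[
(-1)^{|F|}\int_{K_E}\int_{K_E}\big\la\Pi^G_{b(x_E,y_E)}f(y_E,\cdot),g(x_E,\cdot)\big\ra\,dx_E\,dy_E .
\]

The integration defining $\beta$ is over a set of measure $|K_F|$. So \eqref{kappa} and Minkowski's inequality give $\|\beta(x_E,y_E,u)\|_{\BMO(\D_B)}\lesssim\omega(2^{-a(m)})/|K_E|$ at every point. By Lemma \ref{slice}, $b(x_E,y_E)$ obeys the same bound in $\BMO(\D_{E^c})$. Hence the term is a bounded multiple of $\omega(2^{-a(m)})$ times a form \eqref{U}.
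\end{proof}

By Lemma \ref{Ubound}, each block extends continuously to $L^2\times L^2$. Put $Z_L^m=\prod_{i\in A}Z_{L_i}^{m_i}$. By \eqref{local} and continuity,
\begin{equation}\label{invariance}
\Lambda_L^m(f,g)=\Lambda_L^m(Z_L^mf,Z_L^mg),\qquad f,g\in L^2 .
\end{equation}

\section{Full paraproducts}

If $\Pi_T$ is bounded, its $2^d$ summands need not be. What we can use instead is that the sum is local.

\begin{lem}\label{locality}
Suppose that $\Pi_T$ extends to a bounded operator on $L^2$. Then $\Pi_Th_R$ and $\Pi_T^*h_R$ vanish outside $R$ for all $R\in\D$, and $\|T1\|_{\BMO(\D)}\le\|\Pi_T\|_{L^2\to L^2}$.
\end{lem}

\begin{proof}
Take $g=h_R$ in the sum defining $\la\Pi^G_{T_G1}f,g\ra$. A rectangle $R'$ contributes only if $R_i'=R_i$ for $i\notin G$ and $R_i'\subsetneq R_i$ for $i\in G$. Let $f$ be a dyadic step function. Its Haar coefficients vanish at small scales, so for $f$ and all its truncations $f_N$ only a fixed finite set of rectangles $R'\subset R$ contributes. Letting $N\to\infty$, we see that the defining formula for $\la\Pi_Tf,h_R\ra$ holds for $f$.

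If $f=0$ on $R$, all terms vanish. Thus $\Pi_T^*h_R=0$ outside $R$. Since $\Pi_T^*=\Pi_{T^*}$, the same holds for $\Pi_Th_R$. If $f=1_R$, only $G=\emptyset$ contributes, and we get $\la\Pi_T1_R,h_R\ra=(T1)_R$. Consequently
\[
\sum_{R\subset\Omega}|(T1)_R|^2=\sum_{R\subset\Omega}|\la\Pi_T1_\Omega,h_R\ra|^2\le\|\Pi_T\|_{L^2\to L^2}^2|\Omega| .\qedhere
\]
\end{proof}

\begin{prop}\label{localweighted}
Let $V$ be bounded on $L^2$, and suppose that $Vh_R$ and $V^*h_R$ vanish outside $R$ for all $R\in\D$. Then $\|V\|_{L^p(w)\to L^p(w)}\lesssim\|V\|_{L^2\to L^2}$ for $1<p<\infty$ and $w\in A_p$.
\end{prop}

\begin{proof}
Assume $\|V\|_{L^2\to L^2}=1$. Let $f\in L^2$ and $c_R=\la Vf,h_R\ra$. By hypothesis,
\begin{equation}\label{loc}
c_R=\la V(1_\Omega f),h_R\ra\qquad\text{whenever }R\subset\Omega .
\end{equation}
For $\phi\ge0$, apply this with $\Omega=\{M\phi>t\}$ to get
\[
\int(\mathcal SVf)^2\phi=\int_0^\infty\sum_{\la\phi\ra_R>t}|c_R|^2\,dt\le\int_0^\infty\int_{\{M\phi>t\}}|f|^2\,dt=\int|f|^2M\phi .
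\]
Taking the supremum over the unit ball of $L^{(q/2)'}$ shows that $V$ is bounded on $L^q$ for $2<q<\infty$. The same applies to $V^*$, so $V$ is bounded on $L^q$ for all $1<q<\infty$.

Next let $1<q\le2$ and $v\in A_1$. Define
\[
\mathcal R_j=\{R\in\D:2^j<\la v\ra_R\le2^{j+1}\},\qquad\Omega_j=\{Mv>2^j\}.
\]
If $R\in\mathcal R_j$, then $R\subset\Omega_j$, and $\tilde R=\{x\in R:v(x)\le2^{j+2}\}$ has measure at least $|R|/2$. Thus $1_R\le2M1_{\tilde R}$. We use in turn the maximal inequality on $L^q(v;\ell^2)$, the fact that $q/2\le1$, the identity \eqref{loc} and the unweighted bound:
\begin{align*}
\int(\mathcal SVf)^qv&\lesssim\int\Big(\sum_R|c_R|^2\frac{1_{\tilde R}}{|R|}\Big)^{q/2}v\le\sum_j2^{j+2}\int\Big(\sum_{R\in\mathcal R_j}|c_R|^2\frac{1_R}{|R|}\Big)^{q/2}\\
&\le\sum_j2^{j+2}\|\mathcal SV(1_{\Omega_j}f)\|_q^q\lesssim\sum_j2^j\int_{\Omega_j}|f|^q\lesssim\int|f|^qMv .
\end{align*}
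Hence $\int|Vf|^qv\lesssim\int|f|^qv$ for all $v\in A_1$.

Given $w\in A_p$, choose $q\in(1,2]$ with $q<p$ and $w\in A_{p/q}$. Extrapolating the pair $(|Vf|^q,|f|^q)$ from the exponent $1$ to $p/q$ gives the claim.
\end{proof}

\section{Summation and averaging}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{block} with $K_i=3L_i$. By \eqref{invariance} and Lemma \ref{Ubound},
\[
|\Lambda_L^m(f,g)|\lesssim\omega(2^{-a(m)})\|Z_L^mf\|_2\|Z_L^mg\|_2 .
\]
Lemma \ref{Z}, used in each parameter of $A$ in turn, gives $\sum_L\|Z_L^mf\|_2^2\lesssim2^{|m|}\|f\|_2^2$. With \eqref{condense} we conclude that, in every grid and for all $f,g\in L^2$,
\begin{equation}\label{absolute}
\sum_{A\ne\emptyset}\sum_{m\in\N^A}\sum_{L\in\D_A}|\Lambda_L^m(f,g)|\lesssim\|\omega\|_{\Dini}\|f\|_2\|g\|_2 .
\end{equation}
Together with \eqref{expansion} this proves the inequality in (1). If $T$ is bounded, it follows that
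\begin{equation}\label{Pibound}
\|\Pi_T^{\D}\|_{L^2\to L^2}\lesssim\|T\|_{L^2\to L^2}+\|\omega\|_{\Dini}
\end{equation}
in every grid. Conversely, if $\Pi_T^{\D}$ is bounded in one grid, then $T$ is bounded on its Haar polynomials. It is then bounded on all step functions, since $\la Tf_N,g_N\ra\to\la Tf,g\ra$.

Now let $T$ be bounded. By \eqref{absolute}, the identity \eqref{expansion} extends to all $f,g\in L^2$. We take its expectation. The blocks are measurable functions of the grid, being limits of finite sums of products of pairings of $T$, $f$ and $g$ with indicators of rectangles. By \eqref{absolute} we may exchange the expectation and the sums.

Fix $A$ and $m$, put $n_A=\sum_{i\in A}n_i$, and index $L$ by the standard rectangle of which it is a translate. By \eqref{gamma} and the definition of $D_{L_i}^{m_i}$, the number $\Lambda_L^m(f,g)$ depends only on $L$, on the cubes of $\D_i$ with side length at most $\ell(L_i)$ for $i\in A$, and on $\D_{A^c}$. It is therefore independent of the goodness of $L$, and
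\[
\E\sum_L\Lambda_L^m(f,g)=2^{n_A}\,\E\sum_{L\text{ good}}\Lambda_L^m(f,g).
\]

For good $L$ take $K_i=L_i^{(2)}$ and $k_i=2^{m_i}+3$. By \eqref{ZP}, \eqref{invariance} and Proposition \ref{block},
\[
\Lambda_L^m(f,g)=\Lambda_L^m(P_K^kf,P_K^kg)=C_0\,\omega(2^{-a(m)})\la P_K^kU_LP_K^kf,g\ra .
\]
Each $K\in\D_A$ arises from exactly $2^{n_A}$ good rectangles $L$. Let $U_K$ be $4^{n_A-n}$ times the mean of their $U_L$. Then $S^{A,m}_{\D}=\sum_KP_K^kU_KP_K^k$ is a shift of complexity $k$, and (2) holds with $C=4^nC_0$.

In (3), the bound for the shifts is Proposition \ref{Sbound}. The bound for $\Pi_T^{\D}$ follows from \eqref{Pibound}, Lemma \ref{locality} and Proposition \ref{localweighted}. The bound for $T$ then follows from (2) and \eqref{condense}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{T1}]
The partial adjoints of any $T_G$ are again the partial adjoints of $T$. So (i) and Lemma \ref{Ubound}, with $E=\emptyset$, show that every $\Pi_{T_G}$ is bounded in the given grid. Theorem \ref{main} gives (iii), and also shows that (iii) and (iv) are equivalent.

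If $T$ is bounded, then \eqref{Pibound} and Lemma \ref{locality} bound $\|T1\|_{\BMO(\D)}$ uniformly in $\D$. Applied to $T^*$, this completes the last claim. Applied to every $T_G$, it shows that (iii) implies (ii). Clearly (ii) implies (i).
\end{proof}

\section{Sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}]
We begin in one factor $\R^\nu$. Let $\varphi$ be the convolution of $1_{[0,1]^\nu}$ with a smooth probability density supported in $[2,3]^\nu$. Then $\varphi$ is supported in $[2,4]^\nu$, $\widehat\varphi(0)=1$, and $\widehat\varphi$ vanishes on $\Z^\nu\setminus\{0\}$. With a coordinate vector $e$, put
\[
u_j(z)=\exp(2\pi\mathrm i\,e\cdot z)\,2^{-j\nu}\varphi(2^{-j}z),\qquad j\in\N .
\]
Then $\int u_j=0$, $\widehat{u_j}(e)=1$, and $|u_j|+|\nabla u_j|\lesssim2^{-j\nu}$.

Write $u_j[\Phi]=\iint u_j(x-y)\Phi(x,y)\,dx\,dy$. We claim that every test $\Phi$ of order $k$ satisfies
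\begin{equation}\label{uj}
\sum_{j\ge0}\max(1,2^{k-j})\,|u_j[\Phi]|\lesssim1 .
\end{equation}
Let $k\ge1$ and $|h|\le2^{-k}|z|$. The difference $u_j(z+h)-u_j(z)$ vanishes unless $2^j\sim|z|$, and then it is $\lesssim2^{-j\nu}\min(1,|h|)\lesssim|z|^{-\nu}\min(1,2^{j-k})$. This gives \eqref{uj} for $k\ge1$. For $k=0$ and disjoint cubes, use $\sum_j|u_j(z)|\lesssim|z|^{-\nu}$.

It remains to consider $\Phi=|I|^{-1}1_{I\times I}$. If $2^j>\ell(I)$, then $u_j*1_I=0$ on $I$. Otherwise $|u_j*1_I|\le1$, and since $\int u_j=0$, this function vanishes at the points farther than $4\cdot2^j$ from $\partial I$. Thus $|u_j[\Phi]|\lesssim2^j/\ell(I)$, and summing over $2^j\le\ell(I)$ proves the claim.

Let $T_N$ be the convolution with
\[
\sum_{j\in\{0,\dots,N\}^d}\omega(2^{-j})\,u_{j_1}\otimes\dots\otimes u_{j_d}.
\]
Monotonicity and subadditivity give $\omega(2^{-j})\le\omega(2^{-k})\prod_i\max(1,2^{k_i-j_i})$. So \eqref{uj} implies \eqref{A1} with a multiple of $\omega$ independent of $N$. Since $\int u_j=0$, the form $T_N$ vanishes whenever some slot contains $h_I\otimes1$ or $1\otimes h_I$. This gives \eqref{A2} and $(T_N)_G1=0$ for all $G$.

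Finally, the Fourier multiplier of $T_N$ is continuous, and its value at $(e,\dots,e)$ is $\sum_{j\in\{0,\dots,N\}^d}\omega(2^{-j})$. This tends to infinity with $N$.
\end{proof}

\end{document}
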